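\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\pd}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Interaction Morawetz for large time-dependent fields]{Interaction Morawetz estimate for large time-dependent electromagnetic fields in a Stark background and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an interaction Morawetz estimate for the defocusing magnetic Schr\"odinger equation in dimensions $n\ge2$ in the presence of a nonzero uniform electric field, however weak. The rest of the electromagnetic field is only required to be $O(\jp x^{-2})$. It may be arbitrarily large and may depend on time in any way, and there is no repulsivity or spectral condition. As applications, we obtain large data scattering in $L^2$ for all intercritical powers when $n=3$, and a global smoothing estimate and unitary wave operators for the linear equation.
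\end{abstract}
\maketitle

\section{Introduction}

This article concerns Morawetz estimates for Schr\"odinger equations in electromagnetic fields that are large and time dependent. For the defocusing NLS without potentials, the interaction Morawetz estimate
\begin{equation}\label{IM0}
\norm{|\nabla|^{-\frac{n-3}2}(|u|^2)}^2_{L^2([0,T]\times\R^n)}\lesssim\norm{u(0)}_{L^2}^2\sup_{[0,T]}\norm{u(t)}^2_{\dot H^{1/2}}
\end{equation}
was found in \cite{CKSTT} for $n=3$ and is now known in every dimension \cite{CGT,PV}. Colliander, Czubak and Lee \cite{CCL} carried it over to static gauge potentials for $n\ge3$ and deduced scattering for the cubic equation in $\R^3$. Their proof rests on the smoothing estimates of Fanelli and Vega \cite{FV}. For this reason the tangential part of the magnetic field and the nonrepulsive part of the electric field have to be small.

They asked whether the estimate survives in other settings where the linear flow disperses, among them large potentials \cite{EGS} and time-dependent ones \cite{GST,MMT}. Later work keeps a smallness assumption \cite{CD}, or places a damping on the support of the magnetic field \cite{FMSWZ}. The analogous question for electric potentials is raised in \cite{Hong}.

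We show that all of these restrictions can be dropped once there is a uniform electric field in the background. Let $n\ge2$ and consider
\begin{equation}\tag{mNLS}
iD_tu+\Delta_Au=\mu|u|^{2p}u,\qquad u(0)=u_0,\qquad \mu\ge0,\quad p>0.
\end{equation}
Here $A_\alpha(t,x)$, $0\le\alpha\le n$, are real, and
\begin{gather*}
D_\alpha=\pd_\alpha+iA_\alpha,\qquad D_t=D_0,\qquad \nabla_A=(D_1,\dots,D_n),\\
\Delta_A=D_jD_j,\qquad F_{\alpha\beta}=\pd_\alpha A_\beta-\pd_\beta A_\alpha .
\end{gather*}
Repeated Roman indices are summed from $1$ to $n$. A rotation and a rescaling turn any nonzero constant electric field into $e_1$. So, with $K\ge1$ arbitrary, our hypothesis is
\begin{equation}\label{H}
F_{0j}=\delta_{1j}+E_j,\qquad |E_j(t,x)|+|F_{jk}(t,x)|\le K\jp x^{-2}.
\end{equation}
Write $x=(x_1,x')$ and $x_1^\pm=\max(\pm x_1,0)$. We measure the data by
\[
\E=\int_{\R^n}\Big(|\nabla_Au_0|^2+\jp{x_1}|u_0|^2+\frac{\mu}{p+1}|u_0|^{2p+2}\Big)dx .
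\]
Our main theorem is the following. Strong solutions are defined in Section \ref{cond}.

\begin{thm}\label{thm1}
Let $n\ge2$ and $0<\delta\le\frac12$, and assume \eqref{H}. There is $C=C(n,K,\delta)$ such that every strong solution of mNLS on $[0,T]$ satisfies
\begin{gather}
\sup_{[0,T]}\norm{\nabla|u|}_{L^2}^2+\int_0^T\!\!\int_{\R^n}\Big(\frac{|u|^2}{\jp{x_1^+}^{\frac12+\delta}}+\frac{|\nabla_Au|^2}{\jp x^3}\Big)dxdt\le C\E,\label{LED}\\
\norm{|\nabla|^{-\frac{n-3}2}(|u|^2)}^2_{L^2([0,T]\times\R^n)}\le C\norm{u_0}_{L^2}^2\,\E.\label{IM}
\end{gather}
\end{thm}

Both the hypothesis and the conclusion are gauge invariant. The constant does not depend on any derivative of $F$. Thus deep wells, magnetic traps and periodically or randomly driven traps are all allowed, as are fields of the scale-critical decay $|x|^{-2}$.

For the applications we fix a gauge. Let $H_0=-\Delta-x_1$, and let $U(t,s)$ be the propagator of the linear equation ($\mu=0$).

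\begin{thm}\label{thm2}
Let $n=3$ and $\frac23<p<2$, which includes the cubic case $p=1$. Assume \eqref{G1}--\eqref{G2}. For every $u_0\in H^1(\R^3)$ with $|x_1|^{1/2}u_0\in L^2$, mNLS has a unique solution $u\in C([0,\infty);H^1)$. It satisfies \eqref{LED}--\eqref{IM} with $T=\infty$, and there are $u_+,\tilde u_+\in L^2$ such that
\[
\norm{u(t)-e^{-itH_0}u_+}_{L^2}+\norm{u(t)-U(t,0)\tilde u_+}_{L^2}\to0\qquad\text{as }t\to\infty.
\]
\end{thm}

When there is no localized field, the equation reduces to the standard NLS by the Avron--Herbst transformation; see \cite{CN}. That transformation does not remove a localized field. To our knowledge, Theorem \ref{thm2} is the first large data scattering theorem for an undamped NLS that admits arbitrarily large trapping magnetic fields, or arbitrary time dependence of large potentials.

\begin{remark}
We do not settle the question of \cite{CCL} when the uniform field is absent. In that case Theorem \ref{thm1} is false as stated, since a well can have bound states, so some spectral condition would be needed. Also, the convergence in Theorem \ref{thm2} is proved in $L^2$ and not in $H^1$. The restriction $\delta>0$ in \eqref{LED} is necessary, because a free wave is located near $x_1=t^2$.
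\end{remark}

Theorem \ref{thm1} follows from the monotonicity of one functional: the energy minus a Morawetz action, plus a weighted mass. The Morawetz weight is convex, so the nonlinearity contributes with a good sign. It has three features.
\begin{enumerate}
\item Near the origin it is exponential, as in a Carleman estimate. The quantum pressure then dominates the Lorentz force, whatever its size, and also the work done by the time-dependent field.
\item Further out its logarithmic slope returns to zero. This costs an error term, but the return is so slow that the uniform field pays for it.
\item Far downhill its gradient approaches the momentum $\sqrt{x_1}\,e_1$ of a falling particle. This makes the functional a positive modulated energy.
\end{enumerate}

Several ingredients have precedents. Exponential weights whose flattening is paid for by a positive energy are standard in resolvent estimates \cite{Datchev,RT}. The regularized parabolic coordinate $x_1+(L^2+|x'|^2)^{1/2}$ is used for stationary Stark operators in \cite{AIIS,IS}. We let $L$ grow with the time of flight, in the manner of Nakanishi's weight $(t^2+|x|^2)^{1/2}$ \cite{Nak}. Observables that compare the momentum with the gradient of a convex function appear in Graf's work \cite{Graf}. The interaction identity and its force term are those of \cite{CGT,CCL}.

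The result appears to be new for the linear equation as well, and there it extends to all $L^2$ data.

\begin{thm}\label{thm3}
Let $n\ge2$ and assume \eqref{G1}--\eqref{G2}. Then for all $u_0\in L^2$,
\begin{equation}\label{Kato}
\int_0^\infty\norm{\jp x^{-2}U(t,0)u_0}_{L^2}^2\,dt\le C(n,K)\norm{u_0}_{L^2}^2 .
\end{equation}
The wave operator $\Omega=\lim_{t\to\infty}U(t,0)^*e^{-itH_0}$ exists as a strong limit and is unitary.
\end{thm}

So no bounded localized field, however it is driven, can hold any part of a quantum state against a constant force. Completeness for Stark Hamiltonians was known for static potentials \cite{AH,Herbst} and in time-periodic settings \cite{Moller,Adachi}, where one can pass to a Floquet Hamiltonian. No such reduction is available here.

Section \ref{prelim} lists the assumptions and the known estimates that we use. Section \ref{virial} contains the virial identity, and Section \ref{weight} constructs the monotone functional. Theorems \ref{thm1}, \ref{thm3} and \ref{thm2} are proved in Sections \ref{interaction}, \ref{linear} and \ref{app}, respectively.

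\section{Preliminaries}\label{prelim}

Put
\begin{gather*}
\rho=|u|^2,\qquad J=\im(\bar u\nabla_Au),\qquad \zeta=J/\rho,\\
W=\frac{\mu}{p+1}\rho^{p+1},\qquad G=pW,
\end{gather*}
with $\zeta=0$ where $u=0$. If $u\in H^1$, then $D_ju=\frac u{|u|}(\pd_j|u|+i\zeta_j|u|)$ almost everywhere on $\{u\ne0\}$, and $\nabla_Au=\nabla|u|=0$ almost everywhere on $\{u=0\}$. Hence
\begin{equation}\label{mad}
\re(D_ju\overline{D_ku})=\pd_j|u|\,\pd_k|u|+\rho\zeta_j\zeta_k .
\end{equation}

\subsection{Conditions on the gauge potentials}\label{cond}
In Theorem \ref{thm1} we take the potentials to be smooth, with $A=(A_1,\dots,A_n)$, $\nabla_{t,x}A$ and $\nabla A_0$ bounded on $[0,T]\times\R^n$. These bounds only serve to justify the computations. A \emph{strong solution} is a solution in $C([0,T];\Sigma^2)\cap C^1([0,T];L^2)$, where $\Sigma^2=\{u\in H^2:|x|^2u\in L^2\}$.

In Theorems \ref{thm2} and \ref{thm3} we assume that on $[0,\infty)\times\R^n$
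\begin{equation}\label{G1}
\begin{gathered}
A_0=-x_1+V,\qquad |V|\le K\jp x^{-1},\\
|A|+|\nabla_{t,x}A|+|\nabla V|\le K\jp x^{-2}.
\end{gathered}
\end{equation}
This implies \eqref{H} with $3K$ in place of $K$. For the local theory we also assume that, for every $T$ and every multi-index $\alpha$,
\begin{equation}\label{G2}
\jp x^2|\pd_{t,x}^\alpha A|+|\pd_{t,x}^\alpha V|\le C_{\alpha,T}\qquad\text{on }[0,T]\times\R^n.
\end{equation}
No uniformity in $T$ is required in \eqref{G2}. The equation then reads
\begin{equation}\label{pert}
\begin{gathered}
i\pd_tu=H_0u+\mathcal Vu+\mu|u|^{2p}u,\\
\mathcal Vu=-2iA\cdot\nabla_Au+(V-i\dv A-|A|^2)u .
\end{gathered}
\end{equation}

\subsection{Strichartz and smoothing estimates}
We call $(q,r)$ admissible if $\frac2q+\frac nr=\frac n2$ and $2<q\le\infty$.

\begin{thm}[Yajima \cite{Yajima}]\label{yaj}
Let $A_0=0$ and let $A$ be smooth. Suppose that for some $\varepsilon>0$ and all $|\alpha|\ge1$,
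\[
|\pd_x^\alpha A|+|\pd_x^\alpha\pd_tA|\le C_\alpha,\qquad |\pd_x^\alpha F_{jk}|\le C_\alpha\jp x^{-1-\varepsilon}.
\]
Then the linear equation has a unitary propagator $U(t,s)$, which is strongly continuous on $\Sigma^2$ and on the Schwartz space $\mathcal S$. For small $|t-s|$ it satisfies $\norm{U(t,s)}_{L^1\to L^\infty}\lesssim|t-s|^{-n/2}$.
\end{thm}

Under \eqref{G1}--\eqref{G2}, this theorem applies on each bounded time interval after the gauge transformation $u\mapsto e^{i\int_0^tA_0}u$. So $U$ satisfies the Strichartz estimates locally in time \cite{KT}.

For the free flow we have the Avron--Herbst formula \cite{AH}
\begin{equation}\label{AH}
(e^{-itH_0}f)(x)=e^{i(tx_1-t^3/3)}(e^{it\Delta}f)(x-t^2e_1).
\end{equation}
Therefore $e^{-itH_0}$ satisfies the same global homogeneous and inhomogeneous Strichartz estimates as $e^{it\Delta}$. We also need the following standard bound.

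\begin{lem}\label{free}
Let $I=[t_0,t_1]$ and let $(q,r)$ be admissible. Then
\[
\Big\Vert\int_{t_0}^te^{-i(t-s)H_0}f(s)ds\Big\Vert_{L^q_tL^r_x(I\times\R^n)}\lesssim\norm{\jp{x_1}^{\frac12}f}_{L^2(I\times\R^n)}.
\]
\end{lem}

\begin{proof}
We first show $\norm{\jp{x_1}^{-1/2}e^{-itH_0}f}_{L^2_{t,x}}\lesssim\norm f_{L^2}$. The evolution in $x'$ is unitary and commutes with the weight, so we may take $n=1$. Then
\[
e^{-itH_0}f=\int e^{-it\lambda}\mathrm{Ai}(-x-\lambda)\tilde f(\lambda)d\lambda,\qquad \norm{\tilde f}_{L^2}=\norm f_{L^2}.
\]
The bound follows from Plancherel's theorem in $t$, from $\mathrm{Ai}(y)^2\lesssim\jp y^{-1/2}$, and from $\sup_\lambda\int\jp x^{-1}\jp{x+\lambda}^{-1/2}dx<\infty$.

Composing the dual bound with the Strichartz estimate gives the lemma with the integral taken over all of $I$. By the Christ--Kiselev lemma \cite{CK}, an integral operator that is bounded from $L^2_t$ to $L^q_t$, $q>2$, remains bounded when its kernel is restricted to $s<t$.
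\end{proof}

\section{Local Conservation Laws and Virial Identity}\label{virial}

\subsection{Local conservation laws}
Solutions of mNLS satisfy
\begin{gather}
\pd_t\rho+2\dv J=0,\label{mass}\\
\pd_tJ_j+\pd_k\Big(2\re(D_ju\overline{D_ku})-\tfrac12\delta_{jk}\Delta\rho+\delta_{jk}G\Big)=F_{0j}\rho+2F_{kj}J_k .\label{mom}
\end{gather}
These are derived in \cite[Section 3.1]{CCL} from the relation $[D_\alpha,D_\beta]=iF_{\alpha\beta}$. The derivation does not use that the potentials are static. The same relation gives
\begin{equation}\label{energy}
\begin{split}
\frac d{dt}\int(|\nabla_Au|^2+W)dx&=2\re\int\overline{(\mu|u|^{2p}u-\Delta_Au)}D_tu\,dx+2\int F_{0j}J_jdx\\
&=2\int F_{0j}J_j\,dx .
\end{split}
\end{equation}

\subsection{Virial identity}
For $\xi\in\R^n$ define the localized part of the Lorentz force by
\[
\ff_j(t,x,\xi)=E_j+2F_{kj}\xi_k .
\]
By antisymmetry and \eqref{H},
\begin{equation}\label{force}
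\xi\cdot\ff=\xi\cdot E,\qquad|\ff|\lesssim K\jp x^{-2}(1+|\xi|).
\end{equation}
For a function $\ell(t,x,\xi)$, a dot denotes the derivative along the classical flow:
\[
\dot\ell=\big(\pd_t+2\xi\cdot\nabla_x+(e_1+\ff)\cdot\nabla_\xi\big)\ell .
\]

\begin{lem}\label{vir}
Let $\ell=\lambda|\xi|^2+X(t,x)\cdot\xi+Z(t,x)$ be real, with $\lambda$ constant. Suppose that $\pd_tX$, $\pd_tZ$, $\nabla Z$ and the $x$-derivatives of $X$ of orders $1,2,3$ are continuous and bounded on $[0,T]\times\R^n$. For a strong solution put
\[
[\ell](t)=\int\Big(\rho\,\ell(t,x,\zeta)+\lambda\big(|\nabla|u||^2+W\big)\Big)dx .
\]
Then
\[
\frac d{dt}[\ell]=\int\Big(\rho\,\dot\ell(t,x,\zeta)+2\pd_kX_j\,\pd_j|u|\,\pd_k|u|-\tfrac12(\Delta\dv X)\rho+(\dv X)G\Big)dx .
\]
\end{lem}

\begin{proof}
By \eqref{mad}, $[\ell]=\int\big(\lambda(|\nabla_Au|^2+W)+X\cdot J+Z\rho\big)dx$. Pair \eqref{mass} with $Z$ and \eqref{mom} with $X$, add $\lambda$ times \eqref{energy}, and use \eqref{mad} again. The right side of \eqref{mom} is $\rho(e_1+\ff(t,x,\zeta))_j$, and $F_{0j}J_j=\rho\zeta\cdot(e_1+\ff)$. This gives the formula. The integrations by parts are justified for strong solutions, since $X$ and $Z$ grow at most linearly.
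\end{proof}

\section{A Monotone Modulated Energy}\label{weight}

We construct a function $a(x)$, a function $v(x_1)$, a vector field $b(x)$ and a constant $C_0$, depending only on $n,K,\delta$. In terms of them, set
\begin{gather*}
\ell=|\xi|^2-x_1-2\nabla a\cdot\xi+2v^2+C_0,\qquad\omega=\xi_1-v,\\
P=\nabla^2a,\qquad Q=2\dv(Pb)-P(b,b)-\Delta^2a .
\end{gather*}

\begin{prop}\label{key}
The construction below gives, with constants depending only on $n,K,\delta$,
\begin{gather}
P(\xi,\xi)\gtrsim v'\xi_1^2+\jp x^{-3}|\xi|^2,\qquad|b|\lesssim\jp{x_1^+}^{-2},\label{k1}\\
\ell\sim1+x_1^-+|\xi-ve_1|^2,\label{k2}\\
Q-\dot\ell\gtrsim\jp{x_1^+}^{-\frac12-\delta}+v'\omega^2+\jp x^{-2}|\xi|+\jp x^{-3}|\xi|^2.\label{k3}
\end{gather}
\end{prop}

The construction involves two large parameters, $L$ and then $R$. In Sections \ref{constr}--\ref{positivity}, $C$ and the implicit constants depend only on $n$ and $\delta$. Constants $C_L$ may also depend on $K$ and $L$, but never on $R$.

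\subsection{The weight}\label{constr}
Let $\chi(y)=1+y/\jp y$. Then $\chi'=\jp y^{-3}$ and $\frac12\jp y^{-2}\le\chi\le2$. Moreover $\chi\le\jp y^{-2}$ for $y\le0$, and $\chi\ge1$ for $y\ge0$. Define
\[
w(s)=L^{3/2}\chi(s/L)\chi(-s/L^4).
\]
Directly from this formula,
\begin{equation}\label{w1}
\begin{gathered}
\tfrac12L^{3/2}\jp{s/L}^{-2}\le w\le4L^{3/2},\qquad|w'|\lesssim L^{1/2},\qquad|w''|\lesssim L^{-1/2},\\
w+|w'|+|w''|\le C_L\jp s^{-2}.
\end{gathered}
\end{equation}
Also $ww'\ge L^2(\chi\chi')(s/L)\chi(-s/L^4)^2-8/L$. So for large $L$,
\begin{equation}\label{w2}
ww'\ge-8/L\ \text{ on }\R,\qquad ww'\gtrsim L^2\ \text{ for }|s|\le3L .
\end{equation}
Put $m(s)=\exp\int_{-\infty}^sw$ and $c=m(+\infty)$. Then $c\ge L$ and
\begin{equation}\label{m}
1\le m\le c,\qquad c-m(s)\le C_L/s\quad\text{for }s>0 .
\end{equation}

Fix a smooth nondecreasing function $\beta_0$ that vanishes on $(-\infty,1]$ and equals $1-y^{-1-\delta}$ for $y\ge2$. For $R\ge c^2$ let
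\[
\beta(x_1)=\beta_0(x_1/R),\qquad v(x_1)=\Big(c^2+\int_{-\infty}^{x_1}\beta\Big)^{1/2}.
\]
Since $\beta'\ge0$ and $v\ge c$,
\begin{equation}\label{v1}
2vv'=\beta,\qquad0\le v'\le\tfrac14,\qquad v''\ge-(v')^2/v .
\end{equation}
We have $v=c$ for $x_1\le R$. For $x_1\ge R$ we have $|\beta^{(k)}|\lesssim x_1^{-k}$, and therefore
\begin{equation}\label{v2}
\begin{gathered}
v^2\le x_1\quad\text{and}\quad|v^{(k)}|\lesssim v^{1-2k}\qquad\text{for }x_1\ge R,\ 1\le k\le4,\\
v^2\gtrsim x_1\qquad\text{for }x_1\ge2R.
\end{gathered}
\end{equation}

Next set
\[
\tau=v-c+L,\qquad\psi=(\tau^2+|x'|^2)^{1/2},\qquad\varphi=x_1+\psi .
\]
Then $\max(L,v/c)\le\tau\le v$. By \eqref{v2}, $|\tau^{(k)}|\lesssim\tau^{1-k}$, so the chain rule gives
\begin{equation}\label{phi}
\varphi\ge x_1,\qquad|\nabla\varphi|\le2,\qquad|\nabla^k\varphi|\lesssim\tau^{1-k}\quad(1\le k\le4).
\end{equation}
From now on $m$, $w$ and their derivatives are evaluated at $\varphi$. Finally, define
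\[
a=\int_0^\varphi m(s)ds+\int_0^{x_1}(v(s)-c)ds,\qquad b=w\nabla\varphi .
\]
Thus $\nabla a=m\nabla\varphi+(v-c)e_1$. With $\theta=m\tau/\psi\in(0,c]$ and $\Lambda=m+v-c\ge1$,
\begin{equation}\label{grad}
\pd_1a=\Lambda+\theta v',\qquad|\nabla a|\le2\Lambda .
\end{equation}

\subsection{The classical derivative}
Given $\xi$, let $\eta=(v'\xi_1,\xi')$, and let $\eta^\perp$ be the component of $\eta$ orthogonal to the vector $(\tau,x')$. Differentiating $a$ twice,
\begin{equation}\label{hess}
P(\xi,\xi)=mB+(v'+\theta v'')\xi_1^2,\qquad B=w(\xi\cdot\nabla\varphi)^2+\frac{|\eta^\perp|^2}\psi .
\end{equation}
Since $\theta\le v$, \eqref{v1} gives $v'+\theta v''\ge\frac12v'$.

The form $B$ controls all of $\xi$:
\begin{equation}\label{B}
|\xi|^2\lesssim NB,\qquad N=\frac1w+\frac{\psi^3}{\tau^2}.
\end{equation}
Indeed, let $\nu=\eta\cdot(\tau,x')/\psi$, so that $\xi\cdot\nabla\varphi=\xi_1+\nu$. The first component of $\eta$ is $v'\xi_1=\nu\tau/\psi+\eta_1^\perp$. Eliminating $\nu$,
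\[
\xi\cdot\nabla\varphi=\Big(1+\frac{\psi v'}\tau\Big)\xi_1-\frac\psi\tau\eta_1^\perp .
\]
Hence $|\xi_1|\le|\xi\cdot\nabla\varphi|+\frac\psi\tau|\eta^\perp|$. Also $|\xi'|\le|\nu|+|\eta^\perp|\le|\xi\cdot\nabla\varphi|+|\xi_1|+|\eta^\perp|$. This proves \eqref{B}.

Now we compute, using \eqref{grad}, \eqref{hess} and $2vv'=\beta$:
\begin{align*}
\dot\ell&=-4P(\xi,\xi)-2\pd_1a+8vv'\xi_1+2(\xi-\nabla a)\cdot\ff\\
&=-4mB-4v'\omega^2-2\sigma-\theta(4v''\xi_1^2+2v')+2(\xi-\nabla a)\cdot\ff,
\end{align*}
where
\[
\sigma=v(1-\beta)-(c-m).
\]
By \eqref{v1} and $4v(v')^2=2\beta v'\le2v'$,
\[
4v''\xi_1^2+2v'\ge\frac{4(v')^2}v(v^2-\xi_1^2)\ge-\frac{4(v')^2}v(2v|\omega|+\omega^2).
\]
Since $\theta\le c\le v$ and $v'\le\frac14$, it follows that
\[
-\theta(4v''\xi_1^2+2v')\le8c(v')^2|\omega|+v'\omega^2\le2v'\omega^2+16c^2(v')^3 .
\]
For the force term, \eqref{force}, \eqref{grad} and \eqref{B} give
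\[
2|(\xi-\nabla a)\cdot\ff|+\jp x^{-2}|\xi|\le CK\jp x^{-2}\Lambda(1+|\xi|)\le mB+\mathcal R,
\]
where
\[
\mathcal R=C\Big(\frac{K\Lambda}{\jp x^2}+\frac{K^2\Lambda^2N}{m\jp x^4}\Big).
\]
Altogether,
\begin{equation}\label{main}
\begin{gathered}
Q-\dot\ell\ge3mB+2v'\omega^2+\jp x^{-2}|\xi|+\Gamma,\\
\Gamma=2\sigma+Q-\mathcal R-16c^2(v')^3 .
\end{gathered}
\end{equation}

\subsection{Positivity of $\Gamma$}\label{positivity}

\subsubsection{The region $x_1\le R$}
Here $\tau=L$, $v'=0$ and $\sigma=\Lambda=m$, and $\varphi$ is convex. Let
\[
\gamma=|\nabla\varphi|^2\in[1,2],\qquad h=\nabla^2\varphi(\nabla\varphi,\nabla\varphi)\ge0 .
\]
We have $P=m(w\nabla\varphi\otimes\nabla\varphi+\nabla^2\varphi)$ and $m'=mw$. Therefore
\begin{align*}
m^{-1}\dv(Pb)&=(w^3+2ww')\gamma^2+w^2(2h+\gamma\Delta\varphi)+(w^2+w')h+\tfrac12w\Delta\gamma,\\
m^{-1}P(b,b)&=w^3\gamma^2+w^2h,\\
m^{-1}\Delta^2a&=(w^3+3ww'+w'')\gamma^2+(w^2+w')(2\gamma\Delta\varphi+4h)\\
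&\qquad+w\big(\Delta\gamma+(\Delta\varphi)^2+2\nabla\varphi\cdot\nabla\Delta\varphi\big)+\Delta^2\varphi .
\end{align*}
The terms in $w^3$ and $w^2\gamma\Delta\varphi$ cancel in $Q$, leaving
\begin{align*}
m^{-1}Q&=(ww'-w'')\gamma^2+w^2h-2w'(h+\gamma\Delta\varphi)\\
&\qquad-w\big((\Delta\varphi)^2+2\nabla\varphi\cdot\nabla\Delta\varphi\big)-\Delta^2\varphi\\
&\ge ww'\gamma^2-CL^{-1/2}.
\end{align*}
In the last step we used $h\ge0$, \eqref{w1} and \eqref{phi}.

Since $|\varphi|\le L+2|x|$, \eqref{w1} gives $N\lesssim L^{-3/2}\jp x^2+L+L^{-2}|x|^3$. Hence $\mathcal R/m\lesssim K^2(L\jp x^{-2}+L^{-3/2})$, and
\[
\Gamma/m\ge2+ww'\gamma^2-CL^{-1/2}-CK^2(L\jp x^{-2}+L^{-3/2}).
\]
If $|x|\ge L$, the right side is at least $2-CL^{-1/2}-CK^2/L$, by \eqref{w2}. If $|x|\le L$, then $|\varphi|\le3L$, and $ww'\gtrsim L^2$ dominates $CK^2L$. So for $L$ large in terms of $n,K,\delta$,
\begin{equation}\label{GI}
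\Gamma\ge m\ge1\qquad\text{for }x_1\le R .
\end{equation}

\subsubsection{The region $x_1\ge R$}
Here $x_1\le\varphi\le2|x|$, $\psi\le|x|$ and $\Lambda\le v\le\sqrt{x_1}$.

By \eqref{w1}, the quantities $w,w',w'',b,\nabla b$ are bounded by $C_Lx_1^{-2}$. By \eqref{v2} and \eqref{phi}, $P$ and $\nabla P$ are bounded by $C_L$. Therefore
\[
|Q|\le|m\Delta^2\varphi|+|v'''|+C_Lx_1^{-2}\le Cc\tau^{-3}+C_Lx_1^{-2}.
\]
Since $1/w\lesssim|x|^2$ and $v\le c\tau$, we have $\Lambda^2N\lesssim x_1|x|^2+c^2|x|^3$. So $\mathcal R\le C_L/x_1$. Finally, $c-m\le C_L/x_1$ by \eqref{m}, and $16c^2(v')^3\le2c^2v^{-3}\le2c\tau^{-2}$. Thus
\[
\Gamma\ge2v(1-\beta)-Cc\tau^{-2}-C_L/x_1 .
\]

For $R\le x_1\le2R$ we have $v(1-\beta)\ge c/4$. We fix $L$ so large that \eqref{GI} holds and $Cc\tau^{-2}\le CcL^{-2}\le c/8$. Then $C_L/x_1\le c/8$ for large $R$.

For $x_1\ge2R$, \eqref{v2} and $\tau\ge v/c$ give $c\tau^{-2}\le C_L/x_1$, while
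\[
v(1-\beta)\gtrsim R^{1+\delta}x_1^{-\frac12-\delta}\ge R/x_1 .
\]
So in both cases, once $R$ is large enough,
\begin{equation}\label{GII}
\Gamma\ge v(1-\beta)\qquad\text{for }x_1\ge R .
\end{equation}

\subsection{Monotonicity}
The parameters $L$ and $R$ are now fixed. From here on, constants may depend on $n,K,\delta$. In particular
\begin{equation}\label{spare}
v\sim\jp{x_1^+}^{\frac12},\qquad v(1-\beta)\sim\jp{x_1^+}^{-\frac12-\delta},\qquad N\lesssim\jp x^3 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}]
The bounds \eqref{k1} follow from \eqref{hess}, \eqref{B}, \eqref{spare} and \eqref{w1}. The bound \eqref{k3} follows from \eqref{main}--\eqref{spare} and \eqref{B}.

For \eqref{k2}, let $z=ve_1-\nabla a=ce_1-m\nabla\varphi$. Then
\[
\ell=|\xi-ve_1|^2+2z\cdot(\xi-ve_1)+2vz_1+(v^2-x_1)+C_0 .
\]
The vector $z$ is bounded. So is $vz_1=v(c-m)-\frac12\theta\beta$, by \eqref{m} and \eqref{v2}. Since $1-\beta$ is integrable on $(0,\infty)$, we have $v^2-x_1=x_1^-+O(1)$. Now take $C_0$ large.
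\end{proof}

\begin{cor}\label{mono}
For a strong solution let $\mathcal L=[\ell]$ and
\begin{multline*}
\mathcal B(t)=\int\Big(\jp{x_1^+}^{-\frac12-\delta}\rho+\jp x^{-2}|J|+\jp x^{-3}|\nabla_Au|^2\\
+v'\big(|(D_1-iv)u|^2+G\big)\Big)dx .
\end{multline*}
Then $\mathcal L'\le-\mathcal B/C$. Consequently,
\begin{equation}\label{apriori}
\sup_{[0,T]}\int\big(|\nabla|u||^2+\rho+\rho|\zeta-ve_1|^2\big)dx+\int_0^T\mathcal B\,dt\lesssim\E .
\end{equation}
\end{cor}

\begin{proof}
Let $Y=2\nabla|u|+b|u|$. Expanding the square and integrating by parts,
\[
\int\big(4P(\nabla|u|,\nabla|u|)-(\Delta^2a)\rho\big)dx=\int\big(P(Y,Y)+Q\rho\big)dx .
\]
So Lemma \ref{vir}, with $\lambda=1$ and $X=-2\nabla a$, gives
\[
\mathcal L'=-\int\big(\rho\,(Q-\dot\ell)(t,x,\zeta)+P(Y,Y)+2(\Delta a)G\big)dx .
\]
All three terms in the integrand are nonnegative. By \eqref{k1}, $\Delta a\gtrsim v'$ and
\[
v'(\pd_1|u|)^2+\jp x^{-3}|\nabla|u||^2\lesssim P(Y,Y)+\jp{x_1^+}^{-4}\rho .
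\]
Together with \eqref{k3} and \eqref{mad}, this gives $\mathcal L'\le-\mathcal B/C$. By \eqref{k2}, $\mathcal L(t)$ controls the first integral in \eqref{apriori}, and $\mathcal L(0)\lesssim\E$.
\end{proof}

\section{Interaction Morawetz Estimates}\label{interaction}

Corollary \ref{mono} contains \eqref{LED}. It also controls the force term in the interaction identity, which is the term $P_5$ of \cite{CCL}. Indeed, by \eqref{force},
\begin{equation}\label{P5}
\int\rho\,|\ff(t,x,\zeta)|\,dx\lesssim\mathcal B(t).
\end{equation}
The remaining difficulty is that the momentum grows like $t$. We first show that it stays bounded in the freely falling frame.

\subsection{The momentum in the falling frame}

\begin{lem}\label{fall}
For $0\le t\le T$ we have $\int|J-t\rho e_1|\,dx\lesssim\E$.
\end{lem}

\begin{proof}
By \eqref{apriori} it suffices to bound $\int|v-t|\rho\,dx$. Let $\Theta(s)=\jp s$, evaluated with its derivatives at $s=v-t$. Apply Lemma \ref{vir} to
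\[
\ell_1=\Theta+\Theta'\omega,\qquad\text{so that }\lambda=0,\quad X=\Theta'e_1,\quad\dv X=\Theta''v'.
\]
Along the classical flow, $\dot s=2v'\omega-(1-\beta)$ and $\dot\omega=\ff_1-\dot s$. Hence $\dot\ell_1=\Theta''\dot s\,\omega+\Theta'\ff_1$. With $\omega$ and $\ff$ evaluated at $\xi=\zeta$, we obtain
\begin{multline*}
\frac d{dt}[\ell_1]=\int\Big(\Theta''v'\big(2|(D_1-iv)u|^2+G\big)+\Theta'\ff_1\rho\\
-\tfrac12\pd_1^2(\Theta''v')\rho-\Theta''(1-\beta)\omega\rho\Big)dx .
\end{multline*}
The first two terms contribute $O(\mathcal B)$, by the definition of $\mathcal B$ and \eqref{P5}. So does the third, because $|\pd_1^2(\Theta''v')|\lesssim v^{-3}\lesssim\jp{x_1^+}^{-3/2}$.

We split the last term at $x_1=2R$. For $x_1\ge2R$ we have $v'\ge1/(4v)$, so
\[
(1-\beta)|\omega|\le v'\omega^2+v(1-\beta).
\]
By \eqref{spare} this part is $O(\mathcal B)$. For $x_1\le2R$ the function $v$ is bounded, so $\Theta''\lesssim\jp t^{-3}$. Since $\int|\omega|\rho\,dx\lesssim\E$ by \eqref{apriori}, this part is $O(\jp t^{-3}\E)$.

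Now $[\ell_1](0)\lesssim\E$, so integrating in time gives $[\ell_1](t)\lesssim\E$. The lemma follows from $|v-t|\le\ell_1+|\omega|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
It remains to prove \eqref{IM}. Let $\alpha(x)=(\varepsilon^2+|x|^2)^{1/2}$ and $X=\nabla\alpha*\rho(t)$, and put
\[
M(t)=\int X\cdot J\,dx .
\]
We have $|X|\le\norm{u_0}_{L^2}^2$. Since $\nabla\alpha$ is odd, $\int X\rho\,dx=0$. This has two consequences. First, by Lemma \ref{fall},
\[
|M(t)|=\Big|\int X\cdot(J-t\rho e_1)dx\Big|\lesssim\norm{u_0}_{L^2}^2\E .
\]
Second, the uniform field does not contribute to $M'$. Indeed, $\pd_tX=-2\nabla^2\alpha*J$ by \eqref{mass}, and Lemma \ref{vir} applied to $X\cdot\xi$ gives
\begin{align*}
M'&=\iint\nabla^2\alpha(x-y)\big(\zeta(x)-\zeta(y),\zeta(x)-\zeta(y)\big)\rho(x)\rho(y)\,dxdy\\
&\quad+\int\Big(2(\nabla^2\alpha*\rho)(\nabla|u|,\nabla|u|)+(\Delta\alpha*\rho)G\Big)dx\\
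&\quad+\frac12\iint\Delta\alpha(x-y)\,\nabla\rho(x)\cdot\nabla\rho(y)\,dxdy+\int\rho\,X\cdot\ff\,dx .
\end{align*}
The first two lines are nonnegative because $\alpha$ is convex. The last integral is $O(\norm{u_0}_{L^2}^2\mathcal B)$ by \eqref{P5}. Hence, by \eqref{apriori},
\[
\int_0^T\!\!\iint\Delta\alpha(x-y)\,\nabla\rho(x)\cdot\nabla\rho(y)\,dxdydt\lesssim\norm{u_0}_{L^2}^2\E,
\]
uniformly in $\varepsilon$.

Let $\varepsilon\to0$. Then $\Delta\alpha\to(n-1)/|x|$ and $0\le\Delta\alpha\le n/|x|$. Also $\nabla\rho\in L^\infty_tL_x^{2n/(2n-1)}$. So the Hardy--Littlewood--Sobolev inequality lets us use dominated convergence. By Plancherel's theorem, the limit is a positive multiple of the left side of \eqref{IM}.\qed

\section{Proof of the Smoothing Estimate and Completeness, Theorem \ref{thm3}}\label{linear}

In this section $\mu=0$ and $\delta=\frac12$.

\subsection{Smoothing}
Let $f\in C_c^\infty((0,T)\times\R^n)$ and $u(t)=\int_0^tU(t,s)f(s)ds$. The functional
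\[
\mathcal L=\int\big(|\nabla_Au|^2-2\nabla a\cdot J+(2v^2-x_1+C_0)\rho\big)dx
\]
is a nonnegative Hermitian form in $u$. So the source term adds to $\mathcal L'$ at most
\begin{multline*}
C\int\big(|\nabla_Af|+\jp x^{\frac12}|f|\big)\big(|\nabla_Au|+\jp x^{\frac12}|u|\big)dx\\
\lesssim\norm{\jp x^2f}_{H^1}\mathcal B^{1/2}.
\end{multline*}
Since $\mathcal L(0)=0$, Corollary \ref{mono} gives $\int_0^T\mathcal B\,dt\lesssim\norm{\jp x^2f}^2_{L^2_tH^1_x}$. Also $\norm{\jp x^{-2}u}_{H^1}^2\lesssim\mathcal B$. Therefore the operator
\[
\mathcal Tf(t)=\jp x^{-2}\int_0^tU(t,s)\jp x^{-2}f(s)ds
\]
is bounded on $L^2([0,T];H^1)$, uniformly in $T$.

The $L^2_{t,x}$ adjoint $\mathcal T^*$ is given by the same formula with the integral over $[t,T]$. The map $u\mapsto\bar u(T-t)$ replaces the potentials by $A_0(T-t)$ and $-A(T-t)$, which satisfy the same hypotheses. So $\mathcal T^*$ is also bounded on $L^2_tH^1_x$. This means that $\mathcal T$ is bounded on $L^2_tH^{-1}_x$, and by interpolation it is bounded on $L^2_{t,x}$.

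Finally, $\mathcal T+\mathcal T^*=SS^*$, where $Su_0=\jp x^{-2}U(t,0)u_0$. This proves \eqref{Kato}.

\subsection{Completeness}
By \eqref{G1} and \eqref{pert}, $|\mathcal Vu|\lesssim\jp x^{-2}|\nabla_Au|+\jp x^{-1}|u|$. So \eqref{LED} with $\delta=\frac12$ implies
\begin{equation}\label{Vu}
\norm{\jp{x_1}^{\frac12}\mathcal Vu}^2_{L^2([0,\infty)\times\R^n)}\lesssim\E .
\end{equation}
For $u_0\in\mathcal S$, Duhamel's formula, \eqref{Vu} and Lemma \ref{free} with $(q,r)=(\infty,2)$ show that $e^{itH_0}U(t,0)u_0$ converges in $L^2$. By density this holds for all $u_0\in L^2$.

For the opposite limit, let $f\in\mathcal S$ and $t\ge1$, and use \eqref{AH}. On $|x|\ge t^2/2$, the $L^2$ norm of $\mathcal Ve^{-itH_0}f$ is $O(t^{-2})$, by the decay of the coefficients. On $|x|\le t^2/2$ we have $|x-t^2e_1|\ge t^2/2$. Since $\norm{\jp y^3e^{it\Delta}f}_{H^1_y}=O(t^3)$, the norm there is again $O(t^{-2})$. So $U(t,0)^*e^{-itH_0}f$ converges, and by density $\Omega$ exists.

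The two strong limits are isometries and are adjoint to each other. Hence $\Omega$ is unitary.\qed

\section{Application to Magnetic Nonlinear Schr\"odinger Equations}\label{app}

We now prove Theorem \ref{thm2}. Let $n=3$ and $\frac23<p<2$.

\subsection{Local existence}
The local theory is the usual subcritical one \cite{Kato,Caz}; see \cite{NS} for the magnetic case. By Theorem \ref{yaj}, $U$ satisfies local Strichartz estimates. The commutators of $\pd_j$ and $x_j$ with $-\Delta_A+A_0$ are first order operators with bounded smooth coefficients, and they are estimated in $L^1_tL^2_x$.

Kato's fixed point argument, with the admissible pair for which $r=2p+2$, then gives a unique solution in $C_tH^1_x$. For initial times in a bounded set, the time of existence depends only on the $H^1$ norm. On bounded subsets of $H^1$, the solution map is Lipschitz from $L^2$ to $C_tL^2_x$.

The function $z\mapsto|z|^{2p}z$ is $C^2$, and
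\[
\norm{\nabla^2(|u|^{2p}u)}_{L^{r'}}\lesssim\norm u_{L^r}^{2p}\norm{\nabla^2u}_{L^r}.
\]
So $\Sigma^2$ regularity persists as long as the $H^1$ solution exists. In particular, Schwartz data give strong solutions.

\subsection{Global existence}
For strong solutions, \eqref{energy} bounds the derivative of $\int(|\nabla_Au|^2+W)dx$ by $C\norm{u_0}_{L^2}\norm{\nabla_Au}_{L^2}$. So the $H^1$ norm grows at most linearly, and these solutions are global.

Given $u_0$ as in Theorem \ref{thm2}, approximate it by Schwartz functions in the norm $\norm{u_0}_{H^1}+\norm{|x_1|^{1/2}u_0}_{L^2}$. On each bounded time interval the corresponding solutions are bounded in $H^1$ and converge in $C_tL^2_x$. Hence the solution with data $u_0$ is global. By lower semicontinuity it satisfies \eqref{LED} and \eqref{IM}, and therefore also \eqref{Vu}. By \eqref{IM}, \eqref{LED} and the Sobolev inequality for $|u|$,
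\begin{equation}\label{bounds}
u\in L^4_{t,x}\cap L^\infty_tL^2_x\cap L^\infty_tL^6_x\qquad\text{on }[0,\infty)\times\R^3 .
\end{equation}

\subsection{Scattering}
Since $\frac1p\in(\frac12,\frac32)$, we can choose a small $\kappa>0$ and $s\in[2,6]$ with $\frac54\kappa+\frac3s(1-\kappa)=\frac1p$. Interpolating between $L^4_{t,x}$ and $L^\infty_tL^s_x$ in \eqref{bounds} gives
\[
u\in L^{q_*}_tL^{r_*}_x,\qquad\frac2{q_*}+\frac3{r_*}=\frac1p,\qquad2p<q_*=\frac4\kappa<\infty .
\]
Define $(q,r)$ by $1-\frac2q=\frac{2p}{q_*}$ and $1-\frac2r=\frac{2p}{r_*}$. This pair is admissible, and by H\"older's inequality
\begin{equation}\label{nl}
\norm{|u|^{2p}u}_{L^{q'}_tL^{r'}_x}\le\norm u^{2p}_{L^{q_*}_tL^{r_*}_x}\norm u_{L^q_tL^r_x}.
\end{equation}

Apply the Strichartz estimates for $e^{-itH_0}$ and Lemma \ref{free} to \eqref{pert}. By \eqref{Vu} and \eqref{nl}, on any compact interval $I$,
\[
\norm u_{L^q_IL^r_x}\lesssim\norm{u_0}_{L^2}+\E^{1/2}+\mu\norm u^{2p}_{L^{q_*}_IL^{r_*}_x}\norm u_{L^q_IL^r_x}.
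\]
The left side is finite because $u\in C_tH^1_x$. Split $[0,\infty)$ into finitely many intervals on which the $L^{q_*}_tL^{r_*}_x$ norm is small, and absorb the last term. We conclude that $u\in L^q([0,\infty);L^r)$.

For $t_1<t_2$, the same estimates give
\begin{multline*}
\norm{e^{it_2H_0}u(t_2)-e^{it_1H_0}u(t_1)}_{L^2}\\
\lesssim\norm{\jp{x_1}^{\frac12}\mathcal Vu}_{L^2_{[t_1,\infty)}L^2_x}+\mu\norm{|u|^{2p}u}_{L^{q'}_{[t_1,\infty)}L^{r'}_x}.
\end{multline*}
The right side tends to zero as $t_1\to\infty$. So $e^{itH_0}u(t)$ has a limit $u_+$ in $L^2$. With $\Omega$ from Theorem \ref{thm3}, we take $\tilde u_+=\Omega u_+$.\qed

\end{document}
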